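\documentclass[preprint,aps,prd,showpacs]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Exact Condition for the Interference of Relativistic and
Non-Relativistic Neutrino Mass Eigenstates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when two neutrino mass eigenstates emitted by a long-lived
particle can interfere at a distant stationary detector, for arbitrary
velocities and an arbitrary quantum state of the parent. Let $M$ be the
parent mass, $\mu$ the recoil mass, $m_i<m_j$ the neutrino masses, and
$\lambda$ the K\"all\'en function. If
$m_j^2(m_j^2-m_i^2)>\lambda(M^2,\mu^2,m_j^2)$, no state gives interference,
up to an explicit off-shell correction. If the inequality is reversed, a
two-body decay can give full interference along a chosen direction.
Non-degenerate, non-relativistic neutrinos can therefore oscillate, even
when their source is free and slow. We also bound the direction-averaged
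interference for every state of a spinless parent. In $\pi\to\mu\nu$ the
boundary lies at $33.59$ MeV, and the $33.9$ MeV KARMEN particle falls in
the $0.32$ MeV interval where interference is impossible.
\end{abstract}

\pacs{14.60.Pq, 14.60.St}

\maketitle

\section{Introduction}

All observed neutrino oscillations involve ultra-relativistic mass
eigenstates \cite{PDG}. A heavier eigenstate, such as those sought in meson
and nuclear decays \cite{Shrock,HNL}, would be slow if its mass were near
the energy release. Ahluwalia and Goldman \cite{AG} studied this situation.
They argued that a slow $\vert\nu_3\rangle$ reaches the detector too late to
interfere with $\vert\nu_1\rangle$ and $\vert\nu_2\rangle$, so that
\begin{equation}
P_{\ell\ell'}=\vert c_3\vert^2+
\left\vert c_1+c_2\,e^{-{\rm i}\Delta m^2_{21}L/2E}\right\vert^2\,,
\qquad c_j\equiv U_{\ell' j}U^*_{\ell j}\,.
\label{eq:AG}
\end{equation}
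They went on to discuss the $33.9$ MeV particle suggested by the KARMEN
anomaly \cite{KARMEN}.

Different arrival times do not by themselves establish Eq.~(\ref{eq:AG}).
A detector with a long response time can make separated wave packets
interfere \cite{KNW}, as it does in the fixed-source model of Kiers and
Weiss \cite{KW}. Akhmedov \cite{Akh} (see also Ref.~\cite{Beuthe}) gave a
stronger argument, based on coherence at production \cite{Kayser}. He
compared the energy difference of the eigenstates with the width of the
parent, and concluded that neutrinos which are non-relativistic in the frame
of a slow source cannot oscillate unless they are strongly degenerate. To
our knowledge this remains the most general statement on the subject. It is
an order-of-magnitude argument, and it sets aside cancellations. Jones
\cite{Jones} allowed an arbitrary pion state, but in one dimension and for
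small neutrino masses. Recent field-theoretic work \cite{NOW} assumes
Gaussian packets.

Here we make no expansion in the neutrino masses and no assumption on the
shape of the parent's wave packet. We find that the question is decided by
the sign of
\begin{equation}
m_j^2\,\Delta-\lambda(M^2,\mu^2,m_j^2)\,,\qquad
\Delta\equiv m_j^2-m_i^2>0\,,
\label{eq:sign}
\end{equation}
where $\lambda(x,y,z)=(x-y-z)^2-4yz$. When it is positive, the absence of
interference assumed in Eq.~(\ref{eq:AG}) holds for every parent state, with
an error that we bound. When it is negative, we construct a state for which
both Eq.~(\ref{eq:AG}) and the conclusion of Ref.~\cite{Akh} fail. We then
prove that the suppression expected in Refs.~\cite{AG,Akh} does hold after
an average over directions.

We first fix the notation and define the quantity to be bounded.

\section{Framework A: The Oscillation Signal at Arbitrary Neutrino
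Velocities}

We set $\hbar=c=1$ and make the following assumptions.

\begin{enumerate}

\item
A parent of mass $M$ and width $\Gamma$ decays into a stable neutrino
$\nu_j$ and a recoil system. The recoil has four-momentum $r$ with
$r^2\ge\mu^2>0$, and $M>\mu+m_j$. In a two-body decay $r^2=\mu^2$. The
neutrino travels in vacuum.

\item
The state of the parent is arbitrary, and the recoil is not observed. We
write $R$ for $r$ together with all other unobserved labels. These include
the labels of an environment, so mixed states are covered.

\item
The detector is stationary in the laboratory, and lies in the far zone of
the source at a distance $L$. It is otherwise arbitrary. Such a detector
adds different neutrino energies incoherently \cite{KNW,Stodolsky}, and each
part of it receives on-shell neutrinos moving along its own line of sight
$\mathbf n$ \cite{GS}.

\end{enumerate}

Let $U^*_{\ell j}A_{jh}(E,\mathbf n,R)$ be the amplitude to emit $\nu_j$
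with helicity $h$ and four-momentum
\begin{equation}
p_j=(E,\,k_j\mathbf n)\,,\qquad k_j=\sqrt{E^2-m_j^2}\,.
\end{equation}
It vanishes for $E<m_j$. Let $U_{\ell' j}\,d_{jh}(E,\mathbf n,f)$ be the
amplitude for this neutrino to leave the detector in the state $f$. With
$X=(E,\mathbf n,R,f)$ and $B_j(X)=e^{{\rm i}k_jL}\sum_h d_{jh}A_{jh}$, the
expected count is
\begin{equation}
N_{\ell\ell'}=\int dX\,\Big\vert\sum_j c_jB_j\Big\vert^2
=\sum_{ij}c_i^*c_j\,G_{ij}\,,\qquad
G_{ij}=\int dX\,B_i^*B_j\,.
\label{eq:count}
\end{equation}
The coherence of a pair of eigenstates is
\begin{equation}
V_{ij}=\frac{\vert G_{ij}\vert}{\sqrt{G_{ii}\,G_{jj}}}\le 1\,.
\end{equation}
The textbook oscillation formula has all $V_{ij}=1$, while
Eq.~(\ref{eq:AG}) has $V_{13}=V_{23}=0$.

Equation (\ref{eq:count}) expresses the familiar fact that interfering
amplitudes must share the same recoil state \cite{CGL,AS,Jones}. At a given
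$X$ the two eigenstates thus come from different parent four-momenta
$K_j=p_j+r$. We write
\begin{equation}
s_j=K_j^2
\end{equation}
for the squared invariant mass of the decay products. For a long-lived
parent, $s_j$ is almost always close to $M^2$. To quantify this, choose
$w>0$ and define the off-shell fraction of the counted $\nu_j$ events,
\begin{equation}
\epsilon_j(w)=\frac{1}{G_{jj}}
\int_{\vert s_j-M^2\vert>w}dX\,\vert B_j\vert^2\,.
\end{equation}
For a Breit--Wigner line, and a detector that does not favor its tails,
\begin{equation}
\epsilon_j(w)\le\frac{2}{\pi}\arctan\frac{M\Gamma}{w}
\le\frac{2M\Gamma}{\pi w}\,.
\label{eq:BW}
\end{equation}
The general bounds below do not use Eq.~(\ref{eq:BW}). We use it only to
evaluate them.

For $m_i<m_j$, let $Z$ be the set of $X$ on which $E>m_j$,
$\vert s_i-M^2\vert\le w$, and $\vert s_j-M^2\vert\le w$. Outside $Z$,
either $B_j=0$ or one of the two channels is off shell by more than $w$.
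The Cauchy--Schwarz inequality, applied to each of the two off-shell
regions, gives
\begin{equation}
V_{ij}\le
\frac{1}{\sqrt{G_{ii}G_{jj}}}\int_Z dX\,\vert B_i\vert\,\vert B_j\vert
+\sqrt{\epsilon_i}+\sqrt{\epsilon_j}\,.
\label{eq:CS}
\end{equation}
The set $Z$ depends only on kinematics. The rest of the paper is a study of
this set.

\section{Framework B: Mass Eigenstates That No Parent State Can Make
Interfere}

Consider any $X$ with $E>m_j$. Because $k_i>k_j$,
\begin{equation}
p_i\cdot p_j=E^2-k_ik_j\le E^2-k_j^2=m_j^2\,.
\label{eq:dot}
\end{equation}
Now pass to the rest frame of $\nu_j$. By Eq.~(\ref{eq:dot}) the light
neutrino has energy $\omega\le m_j$ in this frame, and hence momentum
$\vert\boldsymbol\kappa\vert\le\sqrt\Delta$. Therefore
\begin{align}
s_j&=m_j^2+r^2+2m_jr^0\,,\label{eq:sj}\\
s_i&=m_i^2+r^2+2(\omega r^0-\boldsymbol\kappa\cdot\mathbf r)
\le m_i^2+r^2+2m_jr^0+2\sqrt\Delta\,\vert\mathbf r\vert\,.
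\label{eq:si}
\end{align}
Equation (\ref{eq:sj}) and $r^2\ge\mu^2$ give
$0<r^0\le(s_j-m_j^2-\mu^2)/2m_j$. Since
$\vert\mathbf r\vert^2\le(r^0)^2-\mu^2$, it follows that
\begin{equation}
\vert\mathbf r\vert\le\rho(s_j)\,,\qquad
\rho(s)\equiv\frac{\sqrt{\lambda(s,\mu^2,m_j^2)}}{2m_j}\,.
\end{equation}
The function $\rho(s)$ increases with $s$ above the threshold
$(\mu+m_j)^2$. Subtracting Eq.~(\ref{eq:si}) from Eq.~(\ref{eq:sj}), we
obtain the Lorentz-invariant inequality
\begin{equation}
s_j-s_i\ \ge\ \sqrt\Delta\,\left[\sqrt\Delta-2\rho(s_j)\right]\,.
\label{eq:gap}
\end{equation}

On $Z$ we have $s_j-s_i\le2w$ and $s_j\le M^2+w$. Thus $Z$ is empty whenever
\begin{equation}
2w<\sqrt\Delta\,\left[\sqrt\Delta-2\rho(M^2+w)\right]\,.
\label{eq:w}
\end{equation}
A positive $w$ with this property exists precisely when
$\sqrt\Delta>2\rho(M^2)$, that is, when
\begin{equation}
m_j^2\,\Delta>\lambda(M^2,\mu^2,m_j^2)\,.
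\label{eq:nogo}
\end{equation}
Equation (\ref{eq:CS}) then yields our first result. {\em If the masses obey
Eq.~(\ref{eq:nogo}) and $w$ obeys Eq.~(\ref{eq:w}), then for every parent
state, every stationary detector, and every far-zone baseline,}
\begin{equation}
V_{ij}\le\sqrt{\epsilon_i(w)}+\sqrt{\epsilon_j(w)}\,.
\label{eq:main}
\end{equation}

We add four remarks on this result.

\begin{enumerate}

\item[{\bf I.}]
Suppose that Eq.~(\ref{eq:nogo}) holds for the pairs $(1,3)$ and $(2,3)$,
and that the light pair oscillates in the standard way. Dividing
Eq.~(\ref{eq:count}) by $G_{11}=G_{22}$ gives
\begin{align}
P_{\ell\ell'}&=W\vert c_3\vert^2+
\left\vert c_1+c_2\,e^{-{\rm i}\Delta m^2_{21}L/2E}\right\vert^2+\delta P\,,
\label{eq:P}\\
\vert\delta P\vert&\le2\sqrt W\,\vert c_3\vert
\sum_{i=1,2}\vert c_i\vert
\left(\sqrt{\epsilon_i}+\sqrt{\epsilon_3}\right)\,.
\label{eq:dP}
\end{align}
Here $W=G_{33}/G_{11}$ contains the known phase-space and helicity factors
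\cite{Shrock}, which Eq.~(\ref{eq:AG}) sets to one. No assumption on arrival
times has entered.

\item[{\bf II.}]
For $m_i=0$, Eq.~(\ref{eq:nogo}) becomes
\begin{equation}
m_j>m_c\equiv\frac{M^2-\mu^2}{\sqrt{2\,(M^2+\mu^2)}}\,.
\label{eq:mc}
\end{equation}
Interference is thus impossible for $33.59<m_j<33.91$ MeV in
$\pi\to\mu\nu$, for $98.7<m_j<139.1$ MeV in $\pi\to e\nu$, and for
$326<m_j<388$ MeV in $K\to\mu\nu$. For a heavy parent with energy release
$Q=M-\mu$, the interval shrinks to $Q-m_c\simeq Q^3/8M^2$. A model with a
fixed source, such as that of Ref.~\cite{KW}, has $M\to\infty$ and cannot
show the effect.

\item[{\bf III.}]
Only $r^2\ge\mu^2$ was used. The bound therefore covers radiative and
many-body decays, with $\mu$ the sum of the masses of the other products.

\item[{\bf IV.}]
Exact collinearity is not essential to the gap (\ref{eq:gap}). If the two
neutrinos have equal energies and an opening angle $\theta$, then
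Eq.~(\ref{eq:dot}) still holds for $\cos\theta\ge k_j/k_i$. For a slow
$\nu_j$ this allows angles of nearly $90^\circ$.

\end{enumerate}

\section{Framework C: Mass Eigenstates That a Slow Parent Can Make Interfere
Fully}

We now take a two-body decay with the opposite inequality,
\begin{equation}
m_j^2\,\Delta<\lambda(M^2,\mu^2,m_j^2)\,.
\label{eq:go}
\end{equation}
Lipkin \cite{Lipkin} has considered parents with two momentum components
that feed one recoil state and one neutrino energy, for small mass
splittings. We use the same idea, but solve the kinematics exactly and take
the two momenta to be opposite, as in the dark states of laser cooling
\cite{Aspect}.

Fix a direction $\mathbf n$, and put
\begin{equation}
q=k_i-k_j\,,\qquad \mathbf r_0=-\tfrac12(k_i+k_j)\,\mathbf n\,.
\end{equation}
With this recoil, $\nu_i$ comes from a parent of momentum $+q\mathbf n/2$
and $\nu_j$ from a parent of momentum $-q\mathbf n/2$. The two parents have
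equal energies. Both decays are therefore on shell if the single function
\begin{equation}
\Phi(E)=\sqrt{M^2+q^2/4}-\sqrt{\mu^2+(k_i+k_j)^2/4}-E
\end{equation}
vanishes. At $E=m_j$ we have $k_j=0$ and $k_i=q=\sqrt\Delta$, so
\begin{equation}
\Phi(m_j)=\phi(\sqrt\Delta/2)-m_j\,,\qquad
\phi(x)\equiv\sqrt{M^2+x^2}-\sqrt{\mu^2+x^2}\,.
\end{equation}
The function $\phi$ is strictly decreasing for $x\ge0$. Also
$\phi(\rho(M^2))=m_j$, which is energy conservation in the rest frame of
$\nu_j$. Hence Eq.~(\ref{eq:go}) is equivalent to $\Phi(m_j)>0$. As $E$
grows, $q=\Delta/(k_i+k_j)$ falls, and $\Phi$ decreases to $-\infty$. There
is thus exactly one root $E_0>m_j$. For the rest of this section $q$, $k_i$,
$k_j$, and $\mathbf r_0$ are evaluated at $E_0$.

The parent speed $u$ follows by equating the two boosted neutrino energies.
With stars denoting the parent's rest frame, $E_i^*+up_i^*=E_j^*-up_j^*$,
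and so
\begin{equation}
u=\frac{\Delta}{2M(p_i^*+p_j^*)}\,.
\label{eq:u}
\end{equation}
Since $q<\sqrt\Delta$, we also have $u<\sqrt\Delta/2M$.

Prepare the parent in the standing wave
\begin{equation}
\psi(\mathbf P)=\alpha\,g(\mathbf P-q\mathbf n/2)
+\beta\,g(\mathbf P+q\mathbf n/2)\,,
\label{eq:psi}
\end{equation}
where $g(\boldsymbol\xi)$ is smooth and vanishes for
$\vert\boldsymbol\xi\vert>\sigma$. In the usual pole approximation,
\begin{equation}
A_{ah}=C_a\,
\frac{{\cal M}_{ah}\;\psi(k_a\mathbf n+\mathbf r)}
{s_a-M^2+{\rm i}M\Gamma}\,,\qquad a=i,j\,,
\label{eq:pole}
\end{equation}
where ${\cal M}$ is the decay matrix element and $C_a$ is a smooth, nonzero
normalization factor.

For the detector, take a fixed pointlike target that responds to negative
helicity in a narrow band about $(E_0,\mathbf n)$. The left-chiral spinor of
such a neutrino is $\sqrt{E+k_a}$ times a two-spinor that does not depend on
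the mass. Hence $d_{a-}=\eta_a\,d(f)$, with $\eta_a\neq0$ and a common
function $d(f)$.

Give the parent a definite spin component along $\mathbf n$. In the
collinear configuration, angular momentum conservation then fixes the same
recoil spin in both channels. We require the corresponding ${\cal M}_{i-}$
and ${\cal M}_{j-}$ to be nonzero. This holds for the $V-A$ decay of a
pseudoscalar, where
${\cal M}_{a-}\propto\sqrt{\mu m_a}\,(\mu e^{z/2}+m_ae^{-z/2})$, with $z$
the relative rapidity of the two leptons. The limit $m_a\to0$ is nonzero as
well.

At $(E_0,\mathbf n)$, each channel receives two contributions from
Eq.~(\ref{eq:psi}). The first is at
$\mathbf r=\mathbf r_0+\boldsymbol\xi$, where both denominators in
Eq.~(\ref{eq:pole}) equal ${\rm i}M\Gamma\,[1+O(\sigma/\Gamma)]$. There
\begin{equation}
B_i=\alpha\,b_i\,e^{{\rm i}k_iL}\,\frac{d(f)\,g(\boldsymbol\xi)}{\Gamma}\,,
\qquad
B_j=\beta\,b_j\,e^{{\rm i}k_jL}\,\frac{d(f)\,g(\boldsymbol\xi)}{\Gamma}\,,
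\label{eq:B}
\end{equation}
up to relative corrections $O(\sigma/\Gamma)$, with nonzero constants $b_i$
and $b_j$.

The second contribution is near $\mathbf r=\mathbf r_0-q\mathbf n$ for
$\nu_i$, and near $\mathbf r=\mathbf r_0+q\mathbf n$ for $\nu_j$. Because
$0<k_j<k_i$,
\begin{equation}
\vert\mathbf r_0-q\mathbf n\vert>\vert\mathbf r_0\vert
>\vert\mathbf r_0+q\mathbf n\vert\,.
\end{equation}
In both cases the recoil energy has changed, while the modulus of the total
momentum is still $q/2$. These contributions are therefore off shell by an
amount independent of $\Gamma$. Their relative weight in $G_{ii}$ and
$G_{jj}$ is $O(\Gamma^2)$.

The two functions in Eq.~(\ref{eq:B}) are proportional to each other. By
continuity, the integrals over a sufficiently narrow band are as close as we
wish to their values at $(E_0,\mathbf n)$. We arrive at our second result.
{\em If the masses obey Eq.~(\ref{eq:go}), then as $\Gamma\to0$ and
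$\sigma/\Gamma\to0$ the state (\ref{eq:psi}) gives}
\begin{equation}
V_{ij}\to1\,,\qquad \epsilon_i(w)\to0\,,\qquad \epsilon_j(w)\to0
\quad\mbox{for every fixed } w>0\,.
\label{eq:full}
\end{equation}
No bound of the type (\ref{eq:main}) can then hold, so the boundary set by
Eq.~(\ref{eq:sign}) is exact.

Several consequences deserve mention.

\begin{enumerate}

\item[{\bf I.}]
Take $m_1=m_2$ and choose $\alpha b_1=\beta b_3$. For $\ell\ne\ell'$,
unitarity gives $c_1+c_2=-c_3$, and
\begin{equation}
P_{\ell\ell'}=4\,\vert U_{\ell3}U_{\ell'3}\vert^2\,
\sin^2\frac{(k_1-k_3)L}{2}\,.
\end{equation}
Equation (\ref{eq:AG}) predicts instead the constant
$2\vert U_{\ell3}U_{\ell'3}\vert^2$.

\item[{\bf II.}]
As an example, take $\pi\to\mu\nu$ with $m_1=0$ and $m_3=33$ MeV. Then
$p_1^*=29.79$ MeV and $p_3^*=6.80$ MeV, and Eq.~(\ref{eq:u}) gives
$u=0.107$. The common energy is $E_0=33.16$ MeV, and $q=29.9$ MeV. A
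neutrino of speed $0.10$ interferes fully with one moving at the speed of
light. Yet their energies in the pion rest frame differ by $3.9$ MeV, which
is $1.5\times10^{14}$ pion widths. For a nuclear parent with $Q\sim1$ MeV
and $M\sim50$ GeV, the required speed $u$ is at most about $10^{-5}$.

\item[{\bf III.}]
The estimate of Ref.~\cite{Akh} requires $E_j^*-E_i^*$ to be smaller than
$\Gamma$. In the state (\ref{eq:psi}), opposite Doppler shifts remove this
difference without broadening the parent's energy. The arrival-time argument
of Ref.~\cite{AG} fails because a narrow-band detector has a long response
time \cite{KNW}. Under Eq.~(\ref{eq:nogo}) neither mechanism can help.

\item[{\bf IV.}]
The lighter state need not be relativistic. Two slow states can interfere if
$\sqrt{\Delta}<2Mp_j^*/m_j$, which is another form of Eq.~(\ref{eq:go}).
This includes the nearly degenerate pair allowed in Refs.~\cite{AG,Akh}.
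Three distinct masses, however, are never all on shell at the same $X$.
Indeed,
$s_a=(E+r^0)^2-\mathbf r_\perp^2-(k_a+\mathbf r\cdot\mathbf n)^2$ equals
$M^2$ for at most two values of $k_a$.

\item[{\bf V.}]
The construction settles a question of principle and is not a practical
proposal. In the pion example the oscillation length is $41$ fm, and the
target must be localized more tightly than that.

\end{enumerate}

\section{Framework D: Sources with No Preferred Direction}

The state (\ref{eq:psi}) singles out one direction. We now ask whether some
other state could give interference in a sizable fraction of all decays.

Consider the two-body decay of a spinless parent, for masses on either side
of the boundary. Write $\Vert A_a\Vert^2=\sum_h\vert A_{ah}\vert^2$, and
define
\begin{equation}
\overline V_{ij}=\frac{1}{\sqrt{N_iN_j}}
\int dE\,d\Omega\,dR\;\Vert A_i\Vert\,\Vert A_j\Vert\,,\qquad
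N_a=\int dE\,d\Omega\,dR\;\Vert A_a\Vert^2\,.
\end{equation}
A detector with peak efficiency $e_{\max}$ has
$\vert G_{ij}\vert\le e_{\max}\overline V_{ij}\sqrt{N_iN_j}$, however fine
its energy resolution. If the source is randomly oriented and the detector
covers a solid angle $\Omega$, the right-hand side acquires a factor
$\Omega/4\pi$.

Let $\bar\epsilon_a(w)$ be the off-shell fraction of all decays into
$\nu_a$, and let $\Pi_a$ be the fraction of those decays that lies in $Z$.
The argument that led to Eq.~(\ref{eq:CS}) gives
\begin{equation}
\overline V_{ij}\le\sqrt{\Pi_i\Pi_j}
+\sqrt{\bar\epsilon_i}+\sqrt{\bar\epsilon_j}\,.
\label{eq:CS2}
\end{equation}
Take $M^2-w>(\mu+m_j)^2$. Let $\bar E$ be the largest value of
$E_j^*(s)=(s+m_j^2-\mu^2)/2\sqrt s$, and $\bar p$ the smallest value of
$p_j^*(s)$, on the interval $\vert s-M^2\vert\le w$. We shall show that
$\Pi_a\le25\,w\bar E^3/\Delta^2\bar p$. Because $\bar E\ge\bar p$, this is
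trivial unless
\begin{equation}
w<\frac{\Delta^2}{25\,\bar E^2}\le\frac{\Delta}{25}\,,
\label{eq:small}
\end{equation}
which we therefore assume.

Fix the channel $a$ and the total four-momentum $K=K_a$, with $s=K^2$ in the
interval. A spinless parent decays isotropically in its rest frame. The
laboratory energy $E$ is therefore uniformly distributed over a range of
length
\begin{equation}
2\vert\mathbf K\vert\,p_a^*/\sqrt s\ \ge\
2\vert\mathbf K\vert\,\bar p/\sqrt s\,.
\label{eq:range}
\end{equation}
We need the part of this range that lies in $Z$.

Let $q=k_i-k_j$, now a function of $E$. The vectors $K_i$ and $K_j$ differ
by $(0,q\mathbf n)$, so that
\begin{equation}
s_j-s_i=q\,(2\mathbf K_i\cdot\mathbf n-q)
=q\,(2\mathbf K_j\cdot\mathbf n+q)\,.
\label{eq:ds}
\end{equation}
The condition $(K-p_a)^2=\mu^2$ reads
$2k_a\mathbf K\cdot\mathbf n=2K^0E-s-m_a^2+\mu^2$. We also have
$2qk_i=\Delta+q^2$ and $2qk_j=\Delta-q^2$. For either value of $a$, these
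relations turn Eq.~(\ref{eq:ds}) into
\begin{equation}
s_j-s_i=\frac{q}{k_a}\,F(E)\,,\qquad
F(E)=2K^0E-2\sqrt s\,E_j^*(s)+\frac{\Delta-q^2}{2}\,.
\end{equation}
Since $q$ decreases with $E$, the slope of $F$ is at least
$2K^0\ge2\sqrt s$.

On $Z$ we have $\vert s_j-s_i\vert\le2w$. Together with $k_a\le E$ and
$q\ge\Delta/2E$, this gives $\vert F\vert\le4wE^2/\Delta$. Using
$q^2\le\Delta$, $E\le K^0$, and Eq.~(\ref{eq:small}), we find
\begin{equation}
2K^0E-2\sqrt s\,\bar E\ \le\ F\ \le\ 0.16\,K^0E\,,
\end{equation}
and hence $E\le1.1\,\bar E$ on $Z$. This has two consequences. First,
$\vert F\vert\le5w\bar E^2/\Delta$, so the energies in $Z$ lie in an
interval of length at most $5w\bar E^2/(\Delta\sqrt s)$. Second,
$q\ge0.45\,\Delta/\bar E$. By Eqs.~(\ref{eq:ds}) and (\ref{eq:small}), $Z$
can then be reached only if
\begin{equation}
2\vert\mathbf K\vert\ \ge\ q-\frac{2w}{q}\ \ge\ \frac{\Delta}{4\bar E}\,.
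\end{equation}
Dividing the length of the interval by the range (\ref{eq:range}), we see
that the probability of $Z$ at fixed $K$ is at most
$20\,w\bar E^3/\Delta^2\bar p$. This does not depend on $K$, so the claimed
bound on $\Pi_a$ follows.

Equation (\ref{eq:CS2}) now yields our third result. {\em For every state of
a spinless parent,}
\begin{equation}
\overline V_{ij}\le\frac{25\,w\,\bar E^3}{\Delta^2\,\bar p}
+\sqrt{\bar\epsilon_i(w)}+\sqrt{\bar\epsilon_j(w)}\,.
\label{eq:avg}
\end{equation}
For a narrow Breit--Wigner line we may insert Eq.~(\ref{eq:BW}), replace
$\bar E$ and $\bar p$ by their on-shell values, and minimize over $w$:
\begin{equation}
\overline V_{ij}\lesssim
8\left(\frac{M\Gamma\,E_j^{*3}}{\Delta^2\,p_j^*}\right)^{1/3}.
\end{equation}
We do not claim that the constant or the exponent is optimal. In the pion
example above, $\overline V_{13}\lesssim2\times10^{-4}$. The suppression
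expected in Refs.~\cite{AG,Akh} is therefore correct for randomly oriented
sources, whatever the wave packet of the parent.

\section{KARMEN Particle X: Could It Have Oscillated?}

The KARMEN time anomaly was attributed to the decay $\pi^+\to\mu^+X$ with
$m_X=33.9$ MeV \cite{KARMEN}. Identifying $X$ with $\nu_3$,
Ref.~\cite{AG} inferred $\vert U_{\tau3}\vert<0.82$. That limit has been
overtaken by experiment. Dedicated searches found no such particle
\cite{PSI,NuTeV}, and the three known eigenstates are lighter than $1$ eV
\cite{KATRIN,PDG}. We offer no new limit on the mixing. The case remains
instructive as the standard example of a non-relativistic neutrino
\cite{AG,Akh}.

We take $M=139.5704$ MeV, $\mu=105.6584$ MeV, and
$\Gamma=2.53\times10^{-14}$ MeV \cite{PDG}. For a light partner,
\begin{equation}
\sqrt\Delta=33.9\ \mbox{MeV}\ >\ 2\rho(M^2)=6.5\ \mbox{MeV}\,,
\end{equation}
so Eq.~(\ref{eq:nogo}) holds. Choose $w=60\ \mbox{MeV}^2$, which corresponds
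to an invariant mass within $0.21$ MeV of $M$. Then $2\rho(M^2+w)=28.2$ MeV.
The right-hand side of Eq.~(\ref{eq:w}) is $194\ \mbox{MeV}^2$, which
exceeds $2w$ as required.

The Breit--Wigner value of the off-shell fraction is $3.7\times10^{-14}$.
The true fractions may be larger, since the rate into $X$ rises steeply
above its threshold. If they exceed this value by a factor of at most $C$,
Eq.~(\ref{eq:main}) gives
\begin{equation}
V_{iX}<4\times10^{-7}\,\sqrt C\,.
\end{equation}
This holds for any pion state, at rest or in flight, and for any stationary
far-zone detector. Leaving out the interference of $X$ with the light
neutrinos is thus justified. The margin is small, however. By
Eq.~(\ref{eq:mc}), a particle lighter by one percent could have been made to
interfere fully.

\section{Concluding Remarks}

We have found the exact condition under which neutrino mass eigenstates from
a long-lived parent can interfere at a distant stationary detector.

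If $m_j^2\Delta>\lambda(M^2,\mu^2,m_j^2)$, their coherence is bounded by
Eq.~(\ref{eq:main}) for every parent state. The incoherent formula of
Ahluwalia and Goldman then holds in the form (\ref{eq:P}), with the error
(\ref{eq:dP}). The KARMEN particle belongs to this case.

If the inequality is reversed, a standing wave of a free, slow parent gives
full coherence along one direction in a two-body decay. This is a
counterexample to the statement that non-degenerate, non-relativistic
neutrinos cannot oscillate. After an average over directions the
suppression returns, as Eq.~(\ref{eq:avg}) shows for every state of a
spinless parent.

Our bounds assume stable neutrinos and an unobserved recoil. A coincidence
measurement that localizes the recoil superposes different values of $r$,
and would need a separate analysis.

\end{document}
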